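# A short proof of the sun dual and Favard space theorems for bi-continuous semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruse and Schwenninger proved that the Favard space of a bi-continuous semigroup equals the domain of its generator exactly when the resolvent maps the unit ball of the sun norm onto a closed set. We give a short proof of this theorem, and of the other main theorems of their paper, directly from the definitions. The proof uses no adjoint generator and no second sun dual. It also removes several hypotheses, and we show that the remaining one is necessary.

## 1. The theorem

### Setting

Let $X$ be a Banach space with closed unit ball $B$. "Bounded" always means norm bounded. Let $\tau$ be a locally convex topology on $X$, generated by a family $\mathcal P$ of seminorms with $\|x\|=\sup_{p\in\mathcal P}p(x)$. Assume that bounded $\tau$-Cauchy sequences $\tau$-converge. Thus $(X,\|\cdot\|,\tau)$ is a *sequentially complete Saks space*.

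The *mixed topology* $\gamma$ is the finest linear topology between $\tau$ and the norm topology that agrees with $\tau$ on bounded sets. A sequence $\gamma$-converges if and only if it is bounded and $\tau$-converges [W, Theorem 2.3.1].

Let $(T(t))_{t\ge0}$ be a *bi-continuous semigroup* in the sense of Kühnemund [K]. This is a locally bounded semigroup of bounded operators with $\tau$-continuous orbits, such that for every $\gamma$-null sequence $(x_n)$ we have $T(t)x_n\to0$ in $\tau$, locally uniformly in $t$. Put
$$D_t=\frac{T(t)-I}{t},\qquad \operatorname{Fav}(T)=\Bigl\{x\in X:\limsup_{t\downarrow0}\|D_tx\|<\infty\Bigr\}.$$
The generator is $Ax=\gamma\text{-}\lim_{t\downarrow0}D_tx$, defined where this limit exists. In particular $D(A)\subset\operatorname{Fav}(T)$.

We write $\varphi S$ for the composition of a functional $\varphi$ with an operator $S$. Let $X^\circ$ be the space of sequentially $\gamma$-continuous functionals in $X'$. The *bi-sun dual* and the *sun norm* are
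$$X^\bullet=\Bigl\{\varphi\in X^\circ:\lim_{t\downarrow0}\|\varphi T(t)-\varphi\|=0\Bigr\},\qquad 
\|x\|^\bullet=\sup_{\varphi\in X^\bullet,\ \|\varphi\|\le1}|\varphi(x)|.$$
Put $\sigma=\sigma(X,X^\bullet)$ and $B^\bullet=\{x:\|x\|^\bullet\le1\}$. By definition, $B^\bullet$ is $\sigma$-closed, and $\gamma$-convergent sequences are $\sigma$-convergent. The space $(X,\gamma)$ is a *Mazur space* if every element of $X^\circ$ is $\gamma$-continuous.

**Theorem.** *Let $\lambda\in\rho(A)$ be arbitrary, and put $R=(\lambda-A)^{-1}$ and $K=RB^\bullet$.*

**(a)** *For all $x\in X$ we have $\|x\|^\bullet\le\|x\|\le M\|x\|^\bullet$, where $M=\limsup_{t\downarrow0}\|T(t)\|$.*

**(b)** *For $x\in X$ the following are equivalent:*

- (b1) *$x\in\operatorname{Fav}(T)$;*
- (b2) *$Ry_n\to x$ in norm for some bounded sequence $(y_n)$;*
- (b3) *$R^{k+1}y_n\to R^kx$ in $\sigma$ for some integer $k\ge0$ and some bounded sequence $(y_n)$.*

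*Consequently, convergence in $\gamma$ or in $\tau$ may be used instead in (b2) and (b3).*

**(c)** *The following are equivalent:*

- (c1) *$\operatorname{Fav}(T)=D(A)$;*
- (c2) *$K$ is $\sigma$-closed;*
- (c3) *$K$ is sequentially $\gamma$-closed;*
- (c4) *$K$ is norm closed.*

*If $(X,\gamma)$ is a Mazur space, they are also equivalent to*

- (c5) *$K$ is $\gamma$-closed, or equivalently $\tau$-closed.*

**(d)** *The following are equivalent, and they imply $\operatorname{Fav}(T)=D(A)$:*

- (d1) *the canonical map $j\colon X\to(X^\bullet)'$, $j(x)(\varphi)=\varphi(x)$, is onto;*
- (d2) *$B^\bullet$ is $\sigma$-compact;*
- (d3) *$K$ is $\sigma$-compact;*
- (d4) *$K$ is $\sigma(X,X^\circ)$-compact.*

### Previous results

For $C_0$-semigroups, (a) is classical [HP, Theorem 14.2.1]. The corresponding forms of (b)–(d) are in van Neerven's work [N1], [N2, Theorems 3.2.8, 3.2.9, 3.2.12].

Kruse and Schwenninger extended these results to bi-continuous semigroups, building on Farkas's adjoint semigroup [F]. Parts (a)–(d) contain, in that order, Theorems 4.3, 6.9, 6.10 and 6.12 of [KS]. Those theorems make the following additional assumptions.

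1. Throughout, $(X,\gamma)$ is a Mazur space.
2. Throughout, $X$ is *dual-consistent*. This means that the unit ball of $X^\circ$ is sequentially $\sigma(X^\circ,X)$-complete, and that bounded $\sigma(X^\circ,X)$-null sequences are $\tau$-equicontinuous on bounded sets.
3. In (b)–(d), the point $\lambda$ satisfies
$$\varphi R\in D(A^\bullet)\quad\text{for all }\varphi\in X^\bullet,\tag{$*$}$$
where $A^\bullet$ generates the $C_0$-semigroup $\varphi\mapsto\varphi T(t)$ on $X^\bullet$.
4. In (d), the space $X$ is $\bullet$-reflexive.

The statements in [KS] read "for some (all) $\lambda$ satisfying $(*)$". Both readings follow from the Theorem, because (b1), (c1) and (d1) do not involve $\lambda$, and such $\lambda$ exist. Indeed, for large $\lambda$ the resolvent is the Laplace transform of $T$ [K], so $\varphi R=\int_0^\infty e^{-\lambda s}\varphi T(s)\,ds=(\lambda-A^\bullet)^{-1}\varphi$.

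### What is new

The proof in [KS], which follows van Neerven's, is the only one I know of. It proceeds as follows.

- It introduces semigroups on $X^\circ$, $X^\bullet$, $(X^\bullet)'$ and $X^{\bullet\bullet}$, and compares the resolvents of $A$, $A^\bullet$ and $(A^\bullet)'$.
- It identifies $\operatorname{Fav}(T)$ with $D((A^\bullet)')\cap X$, using the theorem on Favard classes of adjoint semigroups from [BB].
- It compares $\sigma(X,X^\circ)$ with $\sigma$ through a theory of equicontinuous sets [KS, 4.10–4.18].

We replace these three steps by one short lemma. The point is that $W_t=(\lambda-A)\frac1t\int_0^tT(s)\,ds$ is an explicit, $\sigma$-continuous approximate inverse of $R$. Hence neither $A$ nor $R$ has to be dualised. Parts (a)–(c) need no compactness theorem. The simplification applies equally to $C_0$-semigroups, where $\tau$ is the norm topology.

As a result, assumptions 2–4 disappear, and assumption 1 is used only for (c5). Section 4, which is not needed for the proof, shows that assumption 1 is necessary for (c5). It also shows that $(*)$ can fail, which answers a question in [KS].

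Some ingredients are standard. The calculus of averages in Section 2 and the proof of (a) are the classical ones. The implication (b1)⇒(b2) uses the same approximants as [KS, Lemma 6.8]. A cancellation of $R$ like the one in our lemma appears, by way of $A^\bullet$ and $(*)$, within the proof of [KS, Theorem 6.9].

## 2. Averages

Let $f$ be a bounded $\tau$-continuous function from a compact interval to $X$. By uniform continuity, its Riemann sums with mesh tending to $0$ form a bounded $\tau$-Cauchy sequence. They therefore $\gamma$-converge to an integral $\int f$. It follows that $p(\int f)\le\int p(f)$ for $p\in\mathcal P$, and that each $T(h)$ and each $\psi\in X^\circ$ can be taken under the integral sign.

For $t>0$ put
$$V_tx=\frac1t\int_0^tT(s)x\,ds,\qquad W_t=\lambda V_t-D_t .$$
The seminorm estimate gives
$$\|V_t\|\le\sup_{0<s\le t}\|T(s)\|,\qquad \|V_tx-x\|\le\sup_{0<s\le t}\|T(s)x-x\|.\tag{1}$$
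Together with bi-continuity, the same estimate shows that $V_t$ is sequentially $\gamma$-continuous, and that $V_tx\to x$ in $\gamma$ as $t\downarrow0$.

The operators $V_t$ commute with the semigroup. The identity $\int_h^{t+h}-\int_0^t=\int_t^{t+h}-\int_0^h$ therefore gives
$$V_tD_h=D_hV_t=V_hD_t .$$
Letting $h\downarrow0$, we obtain $AV_t=D_t$ on $X$ and $V_tA=D_t$ on $D(A)$. Hence
$$RW_t=V_t=W_tR.\tag{2}$$

If $\psi\in X^\circ$, then $\psi V_t\in X^\circ$, and $\psi V_t(T(h)-I)=h\,\psi V_hD_t\to0$ in norm as $h\downarrow0$. Thus
$$\psi V_t\in X^\bullet\qquad(\psi\in X^\circ).\tag{3}$$
If $\varphi\in X^\bullet$, then also $\varphi T(t)\in X^\bullet$, since $T(t)$ commutes with $T(h)$. So **$V_t$ and $W_t$ are $\sigma$-continuous**. Finally, taking $\varphi$ under the integral sign gives
$$\|\varphi V_t-\varphi\|\le\sup_{0<s\le t}\|\varphi T(s)-\varphi\|\xrightarrow[t\downarrow0]{}0\qquad(\varphi\in X^\bullet).\tag{4}$$

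## 3. Proof of the Theorem

### Part (a)

The first inequality is clear. Given $x\in X$ and $p\in\mathcal P$, the Hahn–Banach theorem provides a linear functional $\psi$ with $|\psi|\le p$ and $\psi(x)=p(x)$. Then $\psi\in X^\circ$ and $\|\psi\|\le1$. By (3) and (1),
$$p(x)=\lim_{t\downarrow0}|(\psi V_t)(x)|\le\limsup_{t\downarrow0}\|V_t\|\,\|x\|^\bullet\le M\|x\|^\bullet .$$
Take the supremum over $p$. ∎

In particular, $B^\bullet$ and $K$ are bounded, and $\sigma$ is Hausdorff.

### The lemma

**Lemma.** *Let $(y_i)$ be a bounded net with $Ry_i\to x$ in $\sigma$. Then $x\in\operatorname{Fav}(T)$. If moreover $x=Ry$, then $y_i\to y$ in $\sigma$.*

*Proof.* Apply the $\sigma$-continuous operator $W_t$. By (2),
$$V_ty_i\to W_tx\quad\text{in }\sigma,\qquad\text{for every }t>0.\tag{5}$$
Hence $\|W_tx\|^\bullet\le\|V_t\|\sup_i\|y_i\|$. By (a) and (1), $D_tx=\lambda V_tx-W_tx$ stays bounded as $t\downarrow0$. So $x\in\operatorname{Fav}(T)$.

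Now let $x=Ry$ and $\varphi\in X^\bullet$. Then $W_tx=V_ty$, so (5) gives $(\varphi V_t)(y_i-y)\to0$. Therefore
$$\limsup_i|\varphi(y_i-y)|\le\|\varphi-\varphi V_t\|\,\sup_i\|y_i-y\|.$$
By (4), the right-hand side tends to $0$ as $t\downarrow0$. ∎

### Part (b)

(b1)⇒(b2). If $x\in\operatorname{Fav}(T)$, then the sequence $y_n=W_{1/n}x$ is bounded. By (2) and (1), $Ry_n=V_{1/n}x\to x$ in norm.

(b2)⇒(b3). Take $k=0$.

(b3)⇒(b1). If $k\ge1$, apply the second assertion of the Lemma to the bounded sequence $(R^ky_n)$. It gives $R^ky_n\to R^{k-1}x$ in $\sigma$. So we may assume $k=0$, and then the first assertion gives $x\in\operatorname{Fav}(T)$. ∎

### Part (c)

(c1)⇒(c2). Let $(y_i)$ be a net in $B^\bullet$ with $Ry_i\to x$ in $\sigma$. By the Lemma, $x\in\operatorname{Fav}(T)=D(A)$, so $x=Ry$ for some $y$. By the Lemma again, $y_i\to y$ in $\sigma$. Since $B^\bullet$ is $\sigma$-closed, $y\in B^\bullet$. Thus $x\in K$.

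(c2)⇒(c3)⇒(c4). For sequences, norm convergence implies $\gamma$-convergence, which implies $\sigma$-convergence.

(c4)⇒(c1). By (b2), each $x\in\operatorname{Fav}(T)$ lies in the norm closure of $rK$ for some $r>0$. This closure is $rK$, which is contained in $D(A)$.

If $(X,\gamma)$ is a Mazur space, then $\gamma$ lies between $\sigma$ and the norm topology, so (c2)⇒(c5)⇒(c4). The two forms of (c5) agree because $K$ lies in a multiple of $B$, which is $\tau$-closed and on which $\gamma=\tau$. ∎

### Part (d)

(d1)⇔(d2). This is Goldstine's argument. Let $U$ be the closed unit ball of $(X^\bullet)'$, which is weak\* compact by the Banach–Alaoglu theorem. The map $j$ embeds $(B^\bullet,\sigma)$ homeomorphically in $U$. The image is absolutely convex, and $\sup_{x\in B^\bullet}|\varphi(x)|\ge\|\varphi\|$ for all $\varphi\in X^\bullet$, since $B\subset B^\bullet$. By Hahn–Banach separation, the image is weak\* dense in $U$. So $B^\bullet$ is $\sigma$-compact if and only if $j(B^\bullet)=U$. Since $\|j(x)\|=\|x\|^\bullet$, this holds if and only if $j$ is onto.

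(d2)⇒(d3). Let $(y_i)$ be a net in $B^\bullet$. Since $K$ lies in a multiple of $B^\bullet$, we can pass to a subnet such that $y_i\to y\in B^\bullet$ and $Ry_i\to x\in X$ in $\sigma$. By (5) and (2), $W_tx=V_ty=W_tRy$. Applying $R$ gives $V_tx=V_tRy$. Letting $t\downarrow0$ gives $x=Ry\in K$.

(d3)⇒(d2). By the Lemma, the bijection $R^{-1}\colon K\to B^\bullet$ is $\sigma$-continuous.

(d3)⇔(d4). For $x\in K$ we have $T(s)x-x=sV_sAx$, and the set $AK=(\lambda R-I)B^\bullet$ is bounded. By (1), $\|V_tx-x\|\to0$ uniformly on $K$. Hence each $\psi\in X^\circ$ is the uniform limit on $K$ of the functionals $\psi V_t$, which are $\sigma$-continuous by (3). So $\sigma(X,X^\circ)$ and $\sigma$ agree on $K$.

Finally, (d3) implies (c2), and hence $\operatorname{Fav}(T)=D(A)$. ∎

## 4. Two remarks on the hypotheses

Both remarks use the following observation. If $A$ is a bounded, sequentially $\gamma$-continuous operator, then $T(t)=e^{tA}$ is bi-continuous, because the exponential series converges in operator norm, locally uniformly in $t$. For this semigroup, $\operatorname{Fav}(T)=D(A)=X$ and $X^\bullet=X^\circ$. Also $B^\bullet=B$ by (a).

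### Condition $(*)$ can fail

After Proposition 4.8, [KS] asks whether $(*)$ holds for every $\lambda\in\rho(A)$. It does not, even under assumptions 1 and 2.

Let $\Omega$ be the topological disjoint union of the spaces $\{n\}\times\beta\mathbb N$ for integers $n<0$ and $\{n\}\times\mathbb N$ for integers $n\ge0$. Let $X=C_b(\Omega)$, and let $\tau$ be the compact-open topology. Since $\Omega$ is Hausdorff, locally compact and a countable union of compact sets, assumptions 1 and 2 hold [KS, Example 3.9(b)].

Put $(Af)(n,u)=f(n-1,u)$. This is composition with a continuous self-map of $\Omega$, so $A$ is sequentially $\gamma$-continuous. It is a surjective isometry, because each bounded function on $\mathbb N$ has a unique continuous extension to $\beta\mathbb N$. Thus $\lambda=0$ lies in $\rho(A)$, with $R=-A^{-1}$.

Fix $u\in\beta\mathbb N\setminus\mathbb N$, and let $\delta\in X^\circ=X^\bullet$ be evaluation at $(-1,u)$. The indicator functions $g_k$ of $\{0\}\times\{k,k+1,\dots\}$ form a $\gamma$-null sequence, but $\delta(Rg_k)=-1$ for all $k$. So $\delta R\notin X^\circ$, and $(*)$ fails.

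### The Mazur property is necessary for (c5)

On every sequentially complete Saks space that is not Mazur, the implication (c1)⇒(c5) fails for some bi-continuous semigroup. We use a rank-one generator, as in the counterexamples of [F, Section 4].

Let $\psi\in X^\circ$ be a functional that is not $\gamma$-continuous. Then $\psi$ is not $\tau$-continuous on $B$, since otherwise adding the seminorm $|\psi|$ to $\gamma$ would contradict the maximality of $\gamma$. So there is a net $x_i\to x$ in $(B,\tau)$ with $\psi(x_i)\to a\ne\psi(x)$.

Choose $v$ with $\psi(v)=1$. For small $\varepsilon>0$, the vectors $z_i=\varepsilon(x_i-\psi(x_i)v)$ lie in $B\cap\ker\psi$. They $\tau$-converge to $z=\varepsilon(x-av)$, and $\psi(z)\ne0$.

Let $Aw=-c\,\psi(w)v$ with $c>0$, and take $\lambda=1\in\rho(A)$. Then
$$K=\{w\in X:\|w+c\,\psi(w)v\|\le1\}.$$
This set contains every $z_i$, but it does not contain $z$ when $c$ is large. So $K$ is not $\tau$-closed, although $\operatorname{Fav}(T)=D(A)$.
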